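\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\title{The conductivity matrix at the topological phase transition\\ of interacting lattice fermions}
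\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the zero-temperature Kubo conductivity matrix of weakly interacting two-dimensional lattice fermions at a transition between quantum Hall phases. No symmetry is assumed, and the linear band crossings may be tilted, anisotropic and of any multiplicity. At the renormalized critical point, the conductivity equals that of a free system with dressed crossings. Its antisymmetric part does not depend on the interaction and is the average of the two adjacent Hall plateaus. The determinant of its symmetric part obeys a sharp universal lower bound, and equals $1/256$ for a single cone. This extends to interacting systems a formula of Fabbri, Marcelli and Giuliani. The proof uses a renormalization group in which every step is gauge covariant.
\end{abstract}

\tableofcontents

\section{Introduction}

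The Hall conductivity of a two-dimensional insulator is an integer in units of $e^2/h$, and weak interactions do not change that integer \cite{TKNN,HM,GMP17}. Much less is known at the point where it jumps. In a periodic system the gap generically closes through conical intersections of two Bloch bands \cite{Dr}. The system at the transition is then a semimetal, and arguments based on a spectral gap do not apply.

For non-interacting electrons, the longitudinal conductivity of such semimetals was computed in \cite{CFLS,MPP}. Fabbri, Marcelli and Giuliani \cite{FMG} obtained the whole matrix. If the transition occurs at the value $m=0$ of a mass parameter, and the cones have dispersion $\vec c_\om\cdot\vec q\pm|A_\om\vec q|$, their result in units $e^2/\hbar=1$ is
\begin{equation}\label{FMG}
\sigma(0)=\frac12\big(\sigma(0^+)+\sigma(0^-)\big)+\frac1{16}\sum_{\om=1}^N\frac{A_\om^TA_\om}{|\det A_\om|}.
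\end{equation}
For interacting electrons, the rigorous results known to us concern the honeycomb lattice: graphene \cite{GMP12} and the Haldane--Hubbard model \cite{GJMP,GMP20,FGR}. There the lattice symmetries pin the Fermi points and keep the cones upright and circular. The extension to general interacting models is left open in both \cite{FGR} and \cite{FMG}.

In this paper we prove \eqref{FMG} in the presence of an arbitrary weak, exponentially decaying, two-body interaction. The interaction moves the critical point and the Fermi points, and it deforms the cones. We show that \eqref{FMG} holds at the new critical point, with the dressed matrices $A_\om(U)$ and the non-interacting values of $\sigma(0^\pm)$. For a single cone, which is the generic case, no hypothesis on the bands beyond those of \cite{FMG} is needed. With several cones, enough parameters or symmetries must be available to keep them all critical at once.

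We also allow linear crossings of any multiplicity $n_\om$, for which the last term of \eqref{FMG} becomes an angular integral of the quantum metric. The symmetric part $\sigma^S$ of the critical conductivity always satisfies
\begin{equation}\label{lower}
\sqrt{\det\sigma^S}\ \ge\ \frac1{32}\sum_\om n_\om ,
\end{equation}
with equality for a single cone. The entries of $\sigma^S$ depend on the model, as observed in \cite{FMG}. For one cone its determinant is nevertheless universal, with respect to both the hopping and the interaction.

The works \cite{GMP12,GJMP,FGR} use cutoffs that break gauge invariance, and apply Ward identities at the end of the multiscale analysis. We instead build the cutoffs from resolvents of the minimally coupled operator. Each scale then contributes to the free energy a local density that is invariant under constant shifts of the vector potential. Such a density contributes only $O(p^2)$ to the current correlation at frequency $p$. Summing over scales gives $O(|p|^{1+\theta})$ for every $\theta<1$, so the longitudinal and transverse conductivities are treated at once.

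Several ingredients come from earlier work. The $O(p^2)$ mechanism is that of Coleman and Hill \cite{CH}, made rigorous for gapped systems in \cite{GMP17}. Expanding around a dressed reference Hamiltonian follows \cite{FST,GMP20}. Flows that move the self-energy into the propagator are studied in \cite{Sa}. The reduction of the conductivity to that of a free system with dressed velocities appears, for a model of Weyl semimetal, in \cite{Ma}. The Kato--Nagy reduction and the use of oddness to obtain the average in \eqref{FMG} follow \cite{FGR,FMG}. The link between optical conductivity and quantum metric is standard, see e.g.\ \cite{OF}, and the role of the geometric mean for anisotropic free cones is noted in \cite{WN}.

\paragraph{Outlook.} We prove that a critical point exists within distance $O(U)$ of the free one. We do not study its regularity in $U$, which is known for the Haldane model \cite{GMP20,FGR}. Disorder and long-range interactions are outside our scope. As in \cite{FMG}, the Euclidean Kubo formula is taken as the definition of the conductivity.

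\paragraph{Organization of the paper.} Section \ref{s2} contains the setting and the results, Section \ref{s3} some examples, and Section \ref{s4} the proof of the main theorem. Appendix \ref{aA} treats free systems and proves the corollaries. Appendix \ref{aB} proves the technical estimates.

\section{The model and the main results}\label{s2}

Let $\Lambda$ be a Bravais lattice with basis $\vec a_1,\vec a_2$ and Brillouin zone $\mathbb B$. A site $x=(\vec x,\rho)\in\Lambda\times\{1,\dots,M\}$ has position $\vec X_x=\vec x+\vec\delta_\rho$. A \emph{hopping} is a Hermitian, translation invariant, exponentially decaying kernel $H(x,y)$. Its symbol
\[
\hat H(\vec k)_{\rho\rho'}=\sum_{\vec x\in\Lambda}e^{i\vec k\cdot(\vec x+\vec\delta_\rho-\vec\delta_{\rho'})}H_{\rho\rho'}(\vec x)
\]
is periodic up to conjugation by constant unitaries. The chemical potential is included in $H$.

Let $H^\tau$ be a family of hoppings, analytic in a parameter $\tau\in\R^d$, with uniform exponential decay in a complex neighborhood of $\tau=0$. The Hamiltonian is
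\[
\mathcal H=\sum H^\tau(x,y)\,a^\dagger_xa_y+U\cV,\qquad
\cV=\sum v(x_1,\dots,x_4)\,a^\dagger_{x_1}a^\dagger_{x_2}a_{x_3}a_{x_4}.
\]
Here $\cV$ is self-adjoint and translation invariant, and $v$ decays exponentially in the diameter of its arguments. A uniform vector potential $\cA\in\R^2$ is coupled by replacing $a_x$ with $e^{i\cA\cdot\vec X_x}a_x$ in every monomial. The kernels are then periodized on $\Lambda/L\Lambda$, and the current is $\mathcal J_j=\partial_{\cA_j}\mathcal H|_{\cA=0}$. For $p\in\frac{2\pi}\beta\mathbb Z$, let
\[
\hat K^{\beta,L}_{ij}(p)=\frac1{L^2|\vec a_1\times\vec a_2|}\int_0^\beta dt\,e^{-ipt}\big\langle e^{t\mathcal H}\mathcal J_ie^{-t\mathcal H};\mathcal J_j\big\rangle_{\beta,L},
\]
where the bracket is the truncated Gibbs expectation.

\begin{definition}
With $p_\beta=\frac{2\pi}\beta\lfloor\frac{\beta p}{2\pi}\rfloor$, the Kubo conductivity matrix is
\[
\sigma(\tau,U)=\lim_{p\to0^-}\sigma(p;\tau,U),\qquad
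\sigma(p;\tau,U)=\frac1p\lim_{\beta\to\infty}\lim_{L\to\infty}\big[\hat K^{\beta,L}(p_\beta)-\hat K^{\beta,L}(0)\big].
\]
\end{definition}

We write $\hat S(k)$, with $k=(k_0,\vec k)$, for the Euclidean two-point function in the same limits. At $U=0$ it equals $(-ik_0+\hat H^\tau(\vec k))^{-1}$.

\begin{definition}
A hopping $H$ is a \emph{linear semimetal} if $\hat H(\vec k)$ is invertible except at finitely many Fermi points $\vec k_1,\dots,\vec k_N$, and each \emph{pencil}
\[
h_\om(\vec q)=\Pi_\om\,\vec q\cdot\nabla\hat H(\vec k_\om)\,\Pi_\om
\]
is invertible on $\Ran\Pi_\om$ for $\vec q\ne0$. Here $\Pi_\om$ projects on $\ker\hat H(\vec k_\om)$, and its rank $n_\om$ is the \emph{multiplicity}.
\end{definition}

Since $h_\om(-\vec q)=-h_\om(\vec q)$, half of the eigenvalues of $h_\om$ are negative, and $n_\om$ is even.

\begin{assumption}\label{as1}
$H^0$ is a linear semimetal. Its data are denoted by $\vec k^0_\om,\Pi^0_\om,h^0_\om,n_\om$.
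\end{assumption}

For $\tau\in\R^d$, set $\mathsf m_\om(\tau)=\Pi^0_\om\,\partial_s\hat H^{s\tau}(\vec k^0_\om)|_{s=0}\,\Pi^0_\om$.

\begin{assumption}\label{as2}
The linear map $(\tau,\vec q_1,\dots,\vec q_N)\mapsto\big(h^0_\om(\vec q_\om)+\mathsf m_\om(\tau)\big)_{\om=1}^N$ is onto the space of all $N$-tuples of Hermitian operators on $\Ran\Pi^0_1,\dots,\Ran\Pi_N^0$.
\end{assumption}

We call $w\in\R^d$ a \emph{mass direction} if every $h^0_\om(\vec q)+m\,\mathsf m_\om(w)$ is invertible for $(\vec q,m)\neq0$.

\begin{remark}\label{rk}
Some comments on the assumptions follow.
\begin{enumerate}
\item The models of \cite{FMG} satisfy Assumption \ref{as1} with $n_\om=2$. Their conical condition says that the two eigenvalues of $h^0_\om(\vec q)+m\,\mathsf m_\om(w)$ are nonzero and of opposite sign for $(\vec q,m)\ne0$, where $w$ is the direction of their parameter $m$. So $w$ is a mass direction.
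\item If moreover $N=1$, Assumption \ref{as2} holds automatically when $\tau$ consists of the mass and the chemical potential. Indeed, $h^0(\vec q)+m\,\mathsf m(w)-\mu=0$ forces $(\vec q,m,\mu)=0$, and both spaces have dimension four.
\item For any $H^0$, Assumption \ref{as2} can be arranged by adding finite-range hoppings to the family.
\item\label{sym} Symmetries reduce the number of parameters needed. Suppose a compact group of on-site unitaries, time reversals or isometries of the crystal fixes $\cV$, and fixes $H^\tau$ for all $\tau$ in a subspace $\mathcal T$. Then it suffices that the image of $\mathcal T\times\R^{2N}$ contain the invariant tuples. See Remark \ref{symproof}.
\end{enumerate}
\end{remark}

Let $P(\vec k)$ and $P_h(\vec q)$ be the negative spectral projectors of $\hat H(\vec k)$ and of a pencil $h(\vec q)$. Define
\[
\cB(H)=-i\int_{\mathbb B}\frac{d\vec k}{(2\pi)^2}\Tr P[\partial_1P,\partial_2P],\qquad
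\cG_{ij}(h)=\frac1{8\pi}\int_{|\vec q|=1}\Tr(\partial_iP_h\,\partial_jP_h)\,d\varphi ,
\]
where $\varphi$ is the polar angle. The first integral converges absolutely (Appendix \ref{aA}). If $H$ is gapped, $2\pi\cB(H)$ is the Chern number. Let $\varepsilon$ be the antisymmetric matrix with $\varepsilon_{12}=1$.

\begin{theorem}\label{main}
Let Assumptions \ref{as1} and \ref{as2} hold. Fix $\theta\in(0,1)$ and, if there is one, a mass direction $w$. There are $U_0,m_1,C>0$ with the following property. For $|U|\le U_0$ there exist a parameter $\tau_c=O(U)$ and a linear semimetal $H_*=H^0+O(U)$, with Fermi points $\vec k_\om=\vec k_\om^0+O(U)$, multiplicities $n_\om$ and pencils $h^U_\om$, such that:
\begin{enumerate}
\item[(i)] At $\tau=\tau_c$, for $d(k):=|k_0|+\min_\om\operatorname{dist}(\vec k,\vec k_\om)>0$,
\[
\hat S(k)=\hat Z(k)\big(-ik_0+\hat H_*(\vec k)+\hat\Sigma(k)\big)^{-1}\hat Z(k),
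\]
where $\hat Z=1+O(U)$ is smooth and $\|\hat\Sigma(k)\|\le C|U|\,d(k)^{1+\theta}$.
\item[(ii)] The critical conductivity is
\begin{equation}\label{res}
\sigma(\tau_c,U)=\cB(H^0)\,\varepsilon+\sum_{\om=1}^N\cG(h^U_\om),\qquad 2\pi\cB(H^0)\in\frac14\sum_\om n_\om+\mathbb Z ,
\end{equation}
and $\sigma(p;\tau_c,U)=\sigma(\tau_c,U)+O(|p|^\theta)$ as $p\to0^-$.
\item[(iii)] For $0<|m|\le m_1$ we have $\sigma(\tau_c+mw,U)=\sigma(mw,0)=\cB(H^{mw})\,\varepsilon$, and
\begin{equation}\label{avg}
\sigma(\tau_c,U)=\frac12\big(\sigma(\tau_c+mw,U)+\sigma(\tau_c-mw,U)\big)+\sum_{\om=1}^N\cG(h^U_\om).
\end{equation}
\end{enumerate}
\end{theorem}

Item (i) identifies the $h^U_\om$ as the dressed pencils that govern the singularities of the interacting Green function. In (iii), the bound on $U$ does not depend on $m$. At $U=0$ we have $\tau_c=0$ and $H_*=H^0$, so \eqref{avg} contains \eqref{FMG}, by the next corollary.

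\begin{corollary}\label{c1}
If $n_\om=2$ and $h^U_\om(\vec q)$ has eigenvalues $\vec c_\om(U)\cdot\vec q\pm|A_\om(U)\vec q|$, then
\[
\cG(h^U_\om)=\frac{A_\om(U)^TA_\om(U)}{16\,|\det A_\om(U)|}.
\]
In particular, take any model of \cite{FMG} with one Fermi point, and add a weak interaction. There are critical values $m_c,\mu_c$, within $O(U)$ of the free ones, such that \eqref{FMG} holds at $\mu=\mu_c$, with $m-m_c$ in place of $m$ and $A(U)$ in place of $A$. Moreover $\det\sigma^S=1/256$.
\end{corollary}

\begin{corollary}\label{c2}
In Theorem \ref{main}, the symmetric part of $\sigma(\tau_c,U)$ satisfies \eqref{lower}. Equality holds if and only if one linear change of the variable $\vec q$ brings every $\operatorname{sgn}h^U_\om(\vec q)$ to the Dirac form $\gamma_{\om,1}\cos\varphi+\gamma_{\om,2}\sin\varphi$, with anticommuting Hermitian involutions $\gamma_{\om,j}$.
\end{corollary}

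\section{Examples}\label{s3}

\subsection{The strained Haldane model}
The model of \cite[Section 3.3]{FMG} has one tilted elliptic cone at the transition between the plateaus $0$ and $\frac1{2\pi}$. For every weak interaction, the critical conductivity satisfies
\[
\sigma_{12}-\sigma_{21}=\frac1{2\pi},\qquad \sigma_{11}\sigma_{22}-\tfrac14(\sigma_{12}+\sigma_{21})^2=\frac1{256}.
\]
Without strain, and for a rotation invariant interaction, $\sigma^S$ is a scalar. We then recover the values $\sigma_{11}=\frac1{16}$ and $\sigma_{12}=\frac1{4\pi}$ of \cite{GJMP,FGR}.

\subsection{Crossings of higher spin}
Let $h=q_1S_1+q_2S_2$, with spin matrices of even dimension $n$. The angular derivative of $P_h$ is $-i[S_3,P_h]$. In the eigenbasis of $h$, the only matrix element of $S_3$ between a negative and a positive level has modulus $n/4$. Hence $\cG(h)$ is $n^2/64$ times the identity, and \eqref{lower} is strict for $n>2$. For every even $n$, equality is attained by $n/2$ copies of one cone.

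\subsection{Two cones}
Assumption \ref{as2} cannot simply be dropped. Take two decoupled copies of the critical Haldane model, with common $m$ and $\mu$, and add a filled flat band. Let $\cV$ couple the density of the flat band to the staggered density of the first copy. In the ground state this shifts the first mass by $U$ and leaves the second unchanged. No choice of $(m,\mu)$ makes both cones massless.

\section{Proof of the main theorem}\label{s4}

The proof has four parts.
\begin{enumerate}
\item We write the model as a perturbation of a free semimetal $H_*$ with adjustable parameters.
\item We integrate the field scale by scale, with gauge covariant cutoffs.
\item We choose the parameters so that the self-energy vanishes to first order at the Fermi points, and we control the limits $L,\beta\to\infty$.
\item We show that the conductivity equals that of $H_*$.
\end{enumerate}
The conductivity of $H_*$ is given by the next result, proved in Appendix \ref{aA}.

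\begin{proposition}\label{free}
Let $H$ be a linear semimetal.
\begin{enumerate}
\item[(a)] For the free system, $\sigma(p)=\cB(H)\varepsilon+\sum_\om\cG(h_\om)+O(|p\log|p||)$ as $p\to0^-$. For a gapped hopping the same holds without the sum.
\item[(b)] $2\pi\cB(H)\in\frac14\sum_\om n_\om+\mathbb Z$.
\item[(c)] If $w$ is a mass direction and $m\neq0$ is small, then $H^{\pm mw}$ are gapped and $2\cB(H^0)=\cB(H^{mw})+\cB(H^{-mw})$.
\end{enumerate}
\end{proposition}

We put $\epsilon=|U|$. The constants $C,c>0$ do not depend on $U,\beta,L$ or the scale. Three further constants are chosen in this order: $\kappa$ small, $K$ large, $\varrho$ small. Finally $\epsilon$ is taken small.

\subsection{The reference model}

\paragraph{Kernels.} We let $\cA$ depend on the time, and discard all terms of degree three or more in $\cA$. Write $\x=(t,x)$. A \emph{functional} of the Grassmann fields $\psi^\pm$ is a sum
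\[
F=\sum_n\sum_{r=0}^2\int F_{n,r}(\x_1,\dots,\x_n;u_1,\dots,u_r)\,\psi_{\x_1}\cdots\psi_{\x_n}\,\cA(u_1)\cdots\cA(u_r),
\]
with as many $\psi^+$ as $\psi^-$ in each term. The kernels are translation invariant measures, with $t\in\R$ and $\vec x\in\Lambda$. For $0<\la\le2$, set
\[
\|F_n\|_\la=\sum_{r=0}^2(\kappa\la)^r\int e^{\kappa\la\diam}\,|F_{n,r}| .
\]
Here one space-time point is fixed and all indices are summed. The quantity $\diam$ is the spatial diameter of the points plus the diameter of all the times, including the $u_a$. It is subadditive when overlapping configurations are glued.

We identify $\psi^+F\psi^-$ with the operator $F$. We write $F_0$ for its value at $\cA=0$, and $\hat F_0(k)$ for the symbol of $F_0$, so that $\partial_t$ has symbol $-ik_0$. Integrating only over the $u_a$ in $\|F\|_\la$ gives a function of $\x_1-\x_2$, whose $L^q$ norm we call $\|F\|_{\la,q}$. These norms obey Young's convolution inequality.

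A \emph{density} is a functional with no fields and one marked point, with norm defined in the same way. For a density $e$, let $\hat e(p)$ be the coefficient of $z_1z_2$ in its value on
\begin{equation}\label{source}
\cA(t)=z_1e^{-ipt}\vec e_i+z_2e^{ipt}\vec e_j ,
\end{equation}
where $\vec e_1,\vec e_2$ is the standard basis.

A functional is \emph{covariant} if adding a constant $\vec a$ to $\cA$ has the same effect as the substitution $\psi^\pm_\x\to e^{\mp i\vec a\cdot\vec X_x}\psi^\pm_\x$. A covariant density is thus unchanged by such a shift. In infinite volume, products, inverses, Wick contractions and diagonal traces preserve covariance.

\begin{lemma}\label{CHl}
For real $p$, every density satisfies $|\hat e(p)|\le C\la^{-2}\|e\|_\la$. A covariant density also satisfies $|\hat e(p)|\le C\la^{-4}p^2\|e\|_\la$.
\end{lemma}
\begin{proof}
The first bound is immediate. For the second, put the marked point at time $0$. By invariance we may replace $\cA$ with $\cA-\cA(0)$. Now use $|e^{\pm ipu}-1|\le|p||u|$.
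\end{proof}

\paragraph{Parameters.} Let $\mathcal P$ be a finite-dimensional real space of finite-range hoppings, large enough that the values and gradients of their symbols at the $\vec k^0_\om$ can be any Hermitian matrices. Consider
\[
\xi=\big(\tau,(\vec k_\om-\vec k_\om^0)_\om,b,\eta\big),\qquad b,\eta\in\mathcal P,\qquad H_*=H^0+\eta .
\]
Let $\mathfrak M$ be the set of small $\xi$ such that $\dim\ker\hat H_*(\vec k_\om)=n_\om$ for all $\om$. It is the zero set of $N$ Schur complements. Hence it is a manifold, with tangent space at $\xi=0$ given by
\begin{equation}\label{tangent}
\Pi^0_\om\,\hat\eta(\vec k^0_\om)\,\Pi^0_\om+h^0_\om(\vec k_\om-\vec k^0_\om)=0\qquad\text{for all }\om.
\end{equation}
For $\xi\in\mathfrak M$, the hopping $H_*$ is a linear semimetal. Put $H_{*,m}=H_*+H^{\tau+mw}-H^\tau$; if there is no mass direction, take $m=0$ throughout. For small real $m$, uniformly in $\xi$ (Appendix \ref{aA}),
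\begin{equation}\label{cone}
\|\hat H_{*,m}(\vec k)^{-1}\|\le C\big(|m|+d(0,\vec k)\big)^{-1}.
\end{equation}
Couple all hoppings to $\cA(t)$, and define the covariant operators
\[
D=\partial_t+H_{*,m},\qquad D^{\rm bare}=\partial_t+H^{\tau+mw},\qquad Z=1+(1-\partial_t^2)^{-1}\,b\,(1-\partial_t^2)^{-1}.
\]

\paragraph{Grassmann representation.} A functional acts on the finite space-time torus by evaluation on fields that are antiperiodic in time and periodic in space. This commutes with products and with linear substitutions.

Let $\E_\Gamma$ be the Gaussian convolution on the torus, defined by Wick's rule with covariance $\Gamma$. At equal times we take the limit $t-t'\to0^-$. We have $\E_{\Gamma+\Gamma'}=\E_\Gamma\E_{\Gamma'}$, and completing the square gives
\begin{equation}\label{gauss}
\E_g\big[e^{-\psi^+Q\psi^-}F\big](\psi)=e^{\Tr\log(1+gQ)-\psi^+Q(1+gQ)^{-1}\psi^-}\,
\big(\E_{(1+gQ)^{-1}g}F\big)\big(\psi^+(1+Qg)^{-1},(1+gQ)^{-1}\psi^-\big).
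\end{equation}
Convergence is discussed in Appendix \ref{aB2}.

Let $\Xi$ be the trace of the time-ordered exponential of $-\int_0^\beta\mathcal H(\cA(t))\,dt$, at parameter $\tau+mw$. Let $\Xi_*$ be the same for the free hopping $H_{*,m}$. On the source \eqref{source}, the coefficient of $z_1z_2$ in $\log\Xi$, per unit volume, is $\hat K^{\beta,L}_{ij}(p)$ plus a term independent of $p$.

The Dyson series and Wick's theorem give $\Xi/\Xi_*=\E_{D^{-1}}\big[e^{-\psi^+(D^{\rm bare}-D)\psi^--U\cV}\big](0)$. We change variables by $Z$. This is \eqref{gauss} with $Q=ZDZ-D$, first for small $b$ and then by analytic continuation in $b$. The result is
\begin{equation}\label{start}
\Xi=\Xi_*\,e^{-2\Tr\log Z}\,\big(\E_{D^{-1}}e^{-V}\big)(0),\qquad V=\psi^+\Sigma_2\psi^-+\cW_2,
\end{equation}
where
\[
\Sigma_2=ZD^{\rm bare}Z-D,\qquad \cW_2=U\cV(\psi^+Z,Z\psi^-).
\]
The subscript $2$ denotes the initial scale $\la=2$. These functionals are covariant, and
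\begin{equation}\label{init}
\|\Sigma_2\|_2\le C|\xi|,\qquad \|\Sigma_2(m)-\Sigma_2(0)\|_2\le C|\xi||m| .
\end{equation}
The term $\Tr\log Z$ is the integral of a density with norm $O(|\xi|)$, which is covariant in infinite volume.

\subsection{The multiscale integration}

Put $D^*=-\partial_t+H_{*,m}$ and
\[
T=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad R_\nu=(T+i\nu)^{-1},\qquad F_\la=\tfrac12(R_\la+R_{-\la})(1+\la^2R_\la R_{-\la}).
\]
The following identities between rational functions of $T$ are elementary:
\begin{equation}\label{slices}
1-TF_\la=\la^4R_\la^2R_{-\la}^2,\qquad
F_{\la/2}-F_\la=\int_{\la/2}^\la2\nu^3R_\nu^2R_{-\nu}^2(R_\nu+R_{-\nu})\,d\nu .
\end{equation}
The upper right block of $T^{-1}$ is $D^{-1}$. For $\la=1,\frac12,\frac14,\dots$, let $\Gamma_\la$ be the same block of $F_\la$, and put $\Gamma_2=0$. These are covariant infrared regularizations of $D^{-1}$.

A \emph{step at scale $\la$} is a pair $(\Gamma,\Gamma')$ with $\Gamma=\Gamma_\la$. We write $g=\Gamma'-\Gamma$. There are two kinds.
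\begin{itemize}
\item An \emph{ordinary} step has $\Gamma'=\Gamma_{\la/2}$. Here $m$ may be complex, with $|m|\le\kappa\la$.
\item In a \emph{last} step, $\la\le1$ and $g$ is the upper right block of $\la^4R_\la^2R_{-\la}^2(T+i\la\chi)^{-1}$. In the \emph{massive} case, $m$ is real, $\kappa\la/2<|m|\le\kappa\la$ and $\chi=0$. In the \emph{thermal} case, $m=0$, $1\le\la\beta<2$, and $\chi$ has symbol $\cos^2(\beta k_0/2)$.
\end{itemize}
Since $\chi$ vanishes on antiperiodic functions, a last step has $\Gamma'=D^{-1}$ on the torus.

Let $\mathring R_\la$ denote $R_\la$ at $\cA=0$ and $m=0$, and let $\Sigma$ act diagonally on the doubled space. We measure self-energies, and functionals $\cW$ of degree at least four in $\psi$, by
\[
|\Sigma|_\la=\|\mathring R_\la\Sigma_0\|_\la+\|\Sigma_0\mathring R_\la\|_\la+\la^{-1}\|\Sigma-\Sigma_0\|_\la,\qquad
[\cW]_\la=\la^{-3}\sum_{n\ge4}(K\la)^n\|\cW_n\|_\la .
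\]
For $\la=2$ we set instead $|\Sigma|_2=\|\Sigma\|_2$. For complex $k$ we put $d(k)=d(\operatorname{Re}k)$. The next lemma is proved in Appendix \ref{aB1}.

\begin{lemma}\label{resolv}
Let $\kappa$ be small, $|m|\le\kappa\la$ and $\la/2\le|\nu|\le\la$. Then $R_\nu$ is analytic in $m$, and
\begin{gather*}
\|R_\nu\|_\la\le C\la^{-1},\qquad \|\hat R_{\nu,0}(k)\|\le C(\la+d(k))^{-1}\quad\text{for }|\operatorname{Im}k|\le4\kappa\la,\\
|\Sigma|_\la\le C\la^{-1}\|\Sigma\|_\la,\qquad |\Sigma|_{\la/2}\le C|\Sigma|_\la .
\end{gather*}
Moreover, every step satisfies:
\begin{enumerate}
\item[(S1)] $\|\Gamma\|_\la+\|\Gamma'\|_\la\le C\la^{-1}$ and $\|g\|_{\la,\infty}\le C\la^2$.
\item[(S2)] $\|\Gamma\Sigma\|_\la$, $\|\Sigma\Gamma\|_\la$, $\|\Gamma'\Sigma\|_\la$, $\|\Sigma\Gamma'\|_\la$ and $\la^{-3}\|g\Sigma\|_{\la,\infty}$ are at most $C|\Sigma|_\la$.
\item[(S3)] For real $k$, $\|\hat g_0(k)\|\le C\la^4(\la+d(k))^{-5}$ if $\la\le1$, and $\hat g_0(k)=(1-ik_0)^{-1}+O((1+k_0^2)^{-1})$ if $\la=2$.
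\end{enumerate}
For last steps, the norms $\|\cdot\|$ are taken with a smaller constant in place of $\kappa$.
\end{lemma}

We shall maintain the representation
\begin{equation}\label{rep}
\E_\Gamma e^{-V}=\exp\Big\{E-\psi^+Q\psi^--\cW\big(\psi^+(1+\Sigma\Gamma)^{-1},(1+\Gamma\Sigma)^{-1}\psi^-\big)\Big\},\qquad Q=\Sigma(1+\Gamma\Sigma)^{-1}.
\end{equation}
It holds for $\Gamma=0$, with $E=0$ and $(\Sigma,\cW)=(\Sigma_2,\cW_2)$. To perform a step, put
\[
G=(1+\Gamma'\Sigma)^{-1}g(1+\Sigma\Gamma)^{-1},\qquad S=(1+\Gamma'\Sigma)^{-1}\Gamma' .
\]
Split $\log\E_Ge^{-\cW}=\int e-\psi^+q\psi^--\widetilde\cW$ according to the degree in $\psi$. Here $e$ is a density, marked at the first leg of the first vertex in the cumulant expansion. Let $f$ be the density given by the diagonal of $\log(1+gQ)$, traced over orbitals. Define
\begin{equation}\label{step}
s=q(1-Sq)^{-1},\qquad \Sigma'=\Sigma+s,\qquad \cW'=\widetilde\cW\big(\psi^+(1-qS)^{-1},(1-Sq)^{-1}\psi^-\big).
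\end{equation}
Then \eqref{rep} holds for $\Gamma'$, with $\Sigma',\cW'$ and $E'=E+\int(e+f)$. To check this, apply \eqref{gauss} and use
\[
1+gQ=(1+\Gamma'\Sigma)(1+\Gamma\Sigma)^{-1},\qquad 1+\Gamma'\Sigma'=(1+\Gamma'\Sigma)(1+Ss),\qquad 1+Ss=(1-Sq)^{-1},
\]
together with the mirror identities for $\psi^+$.

In finite volume we still regard all these objects as kernels on $\R\times\Lambda$. The volume then enters only through closed loops, in which kernels are summed over their periodic images. This is explained in Appendix \ref{aB2}, where the following is proved.

\begin{proposition}\label{one}
There are $K,\varrho>0$ with the following property. Consider a step at scale $\la$, with $1/\la\le\min(\beta,L)\le\infty$, and let $|\Sigma|_\la,[\cW]_\la\le\varrho$. Then $s,\cW',e,f$ are well defined and analytic in $(\Sigma,\cW)$. For ordinary steps they are also analytic in $m$. They satisfy
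\begin{equation}\label{bounds}
[\cW']_{\la/2}\le2^{-\theta}[\cW]_\la,\qquad
\frac{\|s\|_{\la/2}}{\la}+\frac{\|e\|_{\la/2}}{\la^{3}}\le C[\cW]_\la,\qquad
\frac{\|f\|_{\la/2}}{\la^{3}}\le C|\Sigma|_\la .
\end{equation}
Dropping the periodic images changes them by at most these bounds times $Ce^{-c\la\min(\beta,L)}$. At fixed $\beta$, they converge as $L\to\infty$.
\end{proposition}

We write $(\Sigma_\la,\cW_\la)$ for the result of the ordinary steps, and $e_\la,f_\la$ for the densities produced by the step at scale $\la$. Thus $\Sigma_\la=\sum_{\ell\ge\la}s_\ell$, where $\ell$ is dyadic, $s_2=\Sigma_2$, and $s_\ell$ is produced at scale $2\ell$. Since $[\cW_2]_2\le C\epsilon$, as long as the self-energy stays in the ball of radius $\varrho$ we have
\begin{equation}\label{decay}
[\cW_\la]_\la\le C\epsilon\la^\theta,\qquad \|s_\ell\|_\ell\le C\epsilon\,\ell^{1+\theta}\quad(\ell\le1).
\end{equation}

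\subsection{Choice of the critical point}

In this subsection $\beta=L=\infty$. Let $J\Sigma$ be the collection of the matrices $\hat\Sigma_0$, $\nabla_{\vec k}\hat\Sigma_0$ and $i\partial_{k_0}\hat\Sigma_0$ at the points $(0,\vec k_\om)$. We call it the \emph{jet} of $\Sigma$. For a jet $y$, put
\[
|y|_\la=\la^{-1-\theta}\,|\text{values}|+\la^{-\theta}\,|\text{derivatives}| .
\]
At $\cA=0$ and $m=0$, all our functionals are invariant under the antilinear, order-reversing map $\psi^\pm_{t,x}\mapsto\psi^\mp_{-t,x}$. This says that $\hat\Sigma_0(k_0,\vec k)^\dagger=\hat\Sigma_0(-k_0,\vec k)$, so their jets are Hermitian.

\begin{lemma}\label{jets}
Let $\Sigma=\sum_{\la\le\ell\le2}s_\ell$, with $\|s_\ell\|_\ell\le\zeta\ell^{1+\theta}$ and $|J\Sigma|_\la\le\zeta$. Then $|\Sigma|_\la\le C\zeta$. Moreover, for $|\operatorname{Im}k|\le\kappa\la/2$ and $|\alpha|\le1$,
\begin{equation}\label{ptw}
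\|\partial^\alpha\hat\Sigma_0(k)\|\le C\zeta\,(\la+d(k))^{1+\theta-|\alpha|}.
\end{equation}
\end{lemma}

\begin{proof}
For $|\operatorname{Im}k|\le\kappa\ell/2$ we have $\|\partial^\alpha\hat s_{\ell,0}\|\le C_\alpha\zeta\ell^{1+\theta-|\alpha|}$. So $\nabla\hat\Sigma_0(k)$ differs from its value at the nearest Fermi point by at most
\[
C\zeta\sum_\ell\ell^\theta\min\{1,(\la+d)/\ell\}\le C\zeta(\la+d)^\theta .
\]
This gives \eqref{ptw}. The partial sums $\Sigma_{\ge\ell}$ satisfy the hypotheses at scale $\ell$, with $C\zeta$ in place of $\zeta$. Hence \eqref{ptw} holds for them at that scale.

The terms containing $\cA$ satisfy $\la^{-1}\|s_\ell-s_{\ell,0}\|_\la\le\ell^{-1}\|s_\ell\|_\ell\le\zeta\ell^\theta$, which is summable. It remains to bound $\mathring R_\la\Sigma_0$ for $\la\le1$; the other order is the same. Set $\cA=0$ and $m=0$. By \eqref{slices},
\[
R_\la=(1-i\la R_\la)\Big(F_1+\sum_{\la<\ell\le1}(F_{\ell/2}-F_\ell)\Big)+\la^4R_\la^3R_{-\la}^2 .
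\]
The first factor is bounded, and $\|F_1\Sigma\|_\la\le C\zeta$. Let $Y$ be $F_{\ell/2}-F_\ell$, or the last term, in which case put $\ell=\la$. Then $\|Y\|_\ell\le C/\ell$, and $\|\hat Y\|\le C\ell^4(\ell+d)^{-5}$ for $|\operatorname{Im}k|\le4\kappa\ell$.

The symbol of $Y\Sigma_{\ge8\ell}$ is at most $C\zeta\ell^4(\ell+d)^{\theta-4}$ in that strip. Shifting the contour bounds its kernel by $C\zeta\ell^{3+\theta}e^{-4\kappa\ell|\x|}$, so its norm is at most $C\zeta\ell^\theta$. Also $\|Y(\Sigma-\Sigma_{\ge8\ell})\|_\la\le C\ell^{-1}\zeta\ell^{1+\theta}$. Summing over $\ell$ concludes the proof.
\end{proof}

\begin{proposition}\label{tune}
For small $\epsilon$ there is $\xi\in\mathfrak M$, with $|\xi|\le C\epsilon$, such that at $m=0$ and for all $\la$,
\[
|J\Sigma_\la|_\la\le C\epsilon,\qquad |\Sigma_\la|_\la\le C\epsilon .
\]
The second bound and \eqref{decay} also hold for $|m|\le\kappa\la$.
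\end{proposition}

\begin{proof}
\emph{The initial jet can be prescribed.} Let $m=0$. The map $\mathfrak M\ni\xi\mapsto J\Sigma_2$ is smooth and vanishes at $\xi=0$. Its differential sends $\xi$ to the jet, at the points $(0,\vec k^0_\om)$, of
\[
-2ik_0\hat b+\hat b\hat H^0+\hat H^0\hat b+\partial_s\hat H^{s\tau}|_{s=0}-\hat\eta .
\]
We claim that it is onto. Given a Hermitian jet, choose $b$ to match the $k_0$-derivatives. By Assumption \ref{as2}, choose $\tau$ and the $\vec k_\om$ so that $\mathsf m_\om(\tau)+h_\om^0(\vec k_\om-\vec k^0_\om)$ is the compression by $\Pi^0_\om$ of the prescribed value. Then choose $\eta$ to match the values and the spatial derivatives. Since $\Pi^0_\om\hat H^0(\vec k^0_\om)=0$, the constraint \eqref{tangent} holds. This proves the claim. So there is a smooth map $y\mapsto\xi(y)\in\mathfrak M$, with $\xi(0)=0$, for which $J\Sigma_2=y$.

\emph{A modified flow.} There is a constant $C_1$ such that \eqref{decay} implies $\sum_{\ell<\la}|Js_\ell|_\la\le C_1\epsilon$ for all $\la\le2$. Let $\pi_\la$ be the radial retraction of Hermitian jets onto the ball $|y|_\la\le C_1\epsilon$. Let $\mathcal I$ be a linear right inverse of $J$, continuous in $\xi$, with values in $\mathcal P+\partial_t(1-\partial_t^2)^{-1}\mathcal P$.

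For $|y|_2\le C_1\epsilon$, run the flow with $\xi=\xi(y)$, but compute $s_{\la/2}$ and $\cW_{\la/2}$ from
\[
\widetilde\Sigma_\la=\Sigma_\la+\mathcal I\big(\pi_\la J\Sigma_\la-J\Sigma_\la\big)
\]
instead of $\Sigma_\la$. The correction has $\|\cdot\|_2$-norm $O(\epsilon)$ and can be counted as part of $s_2$. Lemma \ref{jets} then gives $|\widetilde\Sigma_\la|_\la\le C\epsilon\le\varrho$. By induction, the modified flow exists at all scales and obeys \eqref{decay}.

Each step is continuous in $y$, by the Neumann series for the resolvents and the uniform convergence of the expansions. Hence $y\mapsto-\sum_{\ell\le1}Js_\ell$ maps the ball $|y|_2\le C_1\epsilon$ continuously into itself. Brouwer's theorem gives a fixed point. There $J\Sigma_\la=-\sum_{\ell<\la}Js_\ell$, so $|J\Sigma_\la|_\la\le C_1\epsilon$ and no retraction acts. The modified flow is therefore the true one.

\emph{Adding the mass.} Keep this $\xi$. Suppose that for every $\ell$ with $\la\le\ell\le1$, the increment $s_\ell(m)$ is analytic for $|m|\le2\kappa\ell$ and obeys \eqref{decay}. Schwarz's lemma gives $\|s_\ell(m)-s_\ell(0)\|_\ell\le C\epsilon\ell^\theta|m|$. Together with \eqref{init}, for $|m|\le\kappa\la$ we get
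\[
|\Sigma_\la(m)-\Sigma_\la(0)|_\la\le C\la^{-1}\epsilon|m|\le C\epsilon .
\]
So Proposition \ref{one} applies at scale $\la$, and the induction continues. The constants do not grow, because \eqref{decay} uses only $|\Sigma|_\la\le\varrho$.
\end{proof}

From now on $\xi$ is this point, and $\tau_c$ is its first component.

\begin{remark}\label{symproof}
Assumption \ref{as2} is used only for the surjectivity above. In the setting of Remark \ref{rk}.\ref{sym}, the group acts linearly on kernels and on jets, and the infinite-volume steps preserve invariance. Take $\mathcal P$ stable under the group, use invariant norms on jets, and average $\mathcal I$. Then restrict $\xi$ and $y$ to invariant elements, with $\tau\in\mathcal T$. Surjectivity follows by averaging a preimage, and the proof is otherwise unchanged.
\end{remark}

\subsection{The thermodynamic and zero-temperature limits}

Let $m$ be real and small, let $\beta$ be large, and let $L\ge\beta$. Let $\la_*$ be the scale of the last step, massive if $m\ne0$ and thermal if $m=0$. For $\la\ge\la_*$, put
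\[
\Delta_\la=|\Sigma^{\beta,L}_\la-\Sigma_\la|_\la+[\cW^{\beta,L}_\la-\cW_\la]_\la ,\qquad \Delta_2=0 .
\]
The infinite-volume step is analytic and bounded on the ball of radius $\varrho$. By Cauchy's estimate it is Lipschitz on the ball of radius $\varrho/2$, with a constant $C_2$ independent of $\la$. While the finite-volume flow stays in that ball, Proposition \ref{one} gives $\Delta_{\la/2}\le C_2\Delta_\la+C\epsilon e^{-c\la\beta}$. Since $\la\beta\ge1$, it follows that
\[
\Delta_\la\le C\epsilon\sum_{j\ge1}C_2^{\,j}e^{-c2^j\la\beta}\le C\epsilon\,e^{-c\la\beta}.
\]
Thus the flow does stay in the ball, it obeys \eqref{decay}, and the last step can be performed.

After the last step $\Gamma=D^{-1}$, so \eqref{start} and \eqref{rep} give
\[
\log\Xi=\log\Xi_*-2\Tr\log Z+\sum_{\la\ge\la_*}\int(e_\la+f_\la).
\]
They also show that the two-point function is $Z(D^{-1}-D^{-1}QD^{-1})Z=Z(D+\Sigma)^{-1}Z$, with the final $\Sigma$.

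At fixed $\beta$ there are finitely many steps, and each converges as $L\to\infty$. At fixed $\la$, the outputs converge to the infinite-volume ones as $\beta\to\infty$. By \eqref{bounds} and Lemma \ref{CHl}, we have $|\hat e_\la|+|\hat f_\la|\le C\epsilon\la$ uniformly. In particular the thermal last step contributes $O(1/\beta)$. Dominated convergence now shows that $\sigma(p;\tau_c+mw,U)$ exists, and
\begin{equation}\label{sum}
\sigma(p;\tau_c+mw,U)-\sigma_*(p)=\frac1{p\,|\vec a_1\times\vec a_2|}\Big(\hat e_Z(p)+\sum_\la\big(\hat e_\la(p)+\hat f_\la(p)\big)\Big).
\end{equation}
Here $\sigma_*$ refers to the free hopping $H_{*,m}$, and $e_Z$ is the density of $-2\Tr\log Z$. All densities on the right are now in infinite volume, hence covariant. They vanish at $p=0$ by Lemma \ref{CHl}. The sum is finite if $m\ne0$.

At $m=0$, the final self-energy converges in the same way to $\hat\Sigma=\sum_\ell\hat s_{\ell,0}$. Letting $\la\to0$ in \eqref{ptw} proves item (i) of Theorem \ref{main}.

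\subsection{Computation of the conductivity matrix}

\begin{proposition}\label{nonren}
At $m=0$, we have $|\sigma(p;\tau_c,U)-\sigma_*(p)|\le C\epsilon|p|^\theta$ for $0<|p|\le1$.
\end{proposition}

\begin{proof}
By Lemma \ref{CHl}, the terms $\hat e_Z$, $\hat e_2$ and $\hat f_2$ are $O(\epsilon p^2)$. We claim that for $\la\le1$,
\begin{equation}\label{claim}
|\hat e_\la(p)|+|\hat f_\la(p)|\le C\epsilon\,\la\,(\la+|p|)^\theta\min\{1,p^2/\la^2\}.
\end{equation}
The sum of the right side over dyadic $\la$ is $O(\epsilon|p|^{1+\theta})$, so \eqref{sum} then gives the result. For $e_\la$, the claim follows from Lemma \ref{CHl}, \eqref{bounds} and \eqref{decay}.

For $f_\la$ we use the source \eqref{source}, with $p$ either real, or complex with $|p|\le\kappa\la/4$. For $I\subseteq\{1,2\}$, the coefficient of $z_I=\prod_{a\in I}z_a$ in an operator $Y$ is a convolution followed by a frequency shift. Its symbol $\hat Y_I(k;p)$ is at most $C\la^{-|I|}\|Y\|_\la$. For $\Sigma=\Sigma_\la$ we have the better bounds
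\begin{equation}\label{vertex}
\begin{aligned}
\|\hat\Sigma_I\|&\le C\epsilon(\la+d(k))^{1+\theta}&&\text{if }I=\emptyset,\\
\|\hat\Sigma_I\|&\le C\epsilon(\la+d(k)+|p|)^{\theta}&&\text{if }|I|=1,\\
\|\hat\Sigma_I\|&\le C\epsilon\la^{\theta-1}&&\text{if }|I|=2 .
\end{aligned}
\end{equation}
The first is \eqref{ptw}, and the third follows by summing \eqref{decay}. For the second, covariance shows that at $p=0$ the symbol is $-\partial_{k_i}\hat\Sigma_0$ or $-\partial_{k_j}\hat\Sigma_0$, which \eqref{ptw} controls. Its variation in $p$ is at most $C\epsilon\sum_\ell\ell^\theta\min\{1,|p|/\ell\}\le C\epsilon|p|^\theta$.

Now $f_\la$ is the diagonal of $g\Sigma Y$, with $\|Y\|_\la\le C$. By \eqref{slices}, $g\Sigma$ is a block of a bounded average of operators $\la^4R_\nu^2R_{-\nu}^2\cdot R_{\pm\nu}\Sigma$. Expand the resolvents in $\cA$. Only the momenta $k+n(p,\vec0)$ with $n=0,\pm1$ occur in the loop. Let $d_p(k)$ be $\la$ plus the least value of $d$ at these three points.

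The coefficient of $z_I$ in the first four resolvents is at most $C\la^{-|I|}d_p^{-4}$. In $R_{\pm\nu}\Sigma$, the factor $\hat\Sigma_\emptyset$ always stands next to an unperturbed resolvent at the same momentum. So \eqref{vertex} bounds the coefficient of $z_I$ in $R_{\pm\nu}\Sigma$ by $C\epsilon\la^{-|I|}(d_p+|p|)^\theta$. Therefore
\[
|\hat f_\la(p)|\le C\epsilon\la^2\int_{\R\times\mathbb B}d_p^{-4}(d_p+|p|)^\theta\,dk\le C\epsilon\la(\la+|p|)^\theta .
\]
By Lemma \ref{CHl}, the analytic function $\hat f_\la$ has a double zero at $p=0$. Schwarz's lemma on the disc $|p|\le\kappa\la/4$ completes the proof of \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (i) was proved above. Propositions \ref{nonren} and \ref{free}(a) give (ii), with $\cB(H_*)$ in place of $\cB(H^0)$. The quantity $\cB(H_*)$ is continuous on $\mathfrak M$ (Appendix \ref{aA}) and quantized by Proposition \ref{free}(b). Following the path $\xi(sy)$, $0\le s\le1$, we find $\cB(H_*)=\cB(H^0)$.

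For $m\neq0$ the sum in \eqref{sum} is finite, so its right side is $O(p)$ by Lemma \ref{CHl}. Hence $\sigma(\tau_c+mw,U)=\cB(H_{*,m})\varepsilon$. By \eqref{cone}, the same path joins $H_{*,m}$ to $H^{mw}$ through gapped hoppings, so their Chern numbers agree. Proposition \ref{free}(c) then gives \eqref{avg}.
\end{proof}

\appendix

\section{Non-interacting semimetals}\label{aA}

Near a Fermi point, the Kato--Nagy unitary \cite[Section I.4.6]{Ka} conjugates $\hat H(\vec k_\om+\vec q)$ analytically to
\[
\big(h_\om(\vec q)+O(|\vec q|^2)\big)\oplus h^{\rm far}(\vec q),
\]
with $h^{\rm far}$ invertible. Write $\vec q=r(\cos\varphi,\sin\varphi)$. The first block, divided by $r$, is smooth in $(r,\varphi)$ and invertible up to $r=0$. Hence $P$ is smooth in $(r,\varphi)$ up to $r=0$. There it is the direct sum of $P_\om(\varphi):=P_{h_\om}(\cos\varphi,\sin\varphi)$ and a constant projector.

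If $w$ is a mass direction, the same argument applies in spherical coordinates for $(\vec q,m)$. Invertibility on the unit sphere is an open condition, so all of this is uniform and continuous in $\xi\in\mathfrak M$. This proves \eqref{cone}, the convergence of $\cB$, and its continuity on $\mathfrak M$.

\begin{proof}[Proof of Proposition \ref{free}]
(a) Work in an eigenbasis of $\hat H(\vec k)$, with eigenvalues $E_a$, and let $n_\beta$ be the Fermi function. Wick's rule gives
\[
\hat K^{\beta,\infty}_{ij}(p)=\int_{\mathbb B}\frac{d\vec k}{(2\pi)^2}\sum_{a,b}\frac{n_\beta(E_a)-n_\beta(E_b)}{E_b-E_a+ip}\,(\partial_i\hat H)_{ab}(\partial_j\hat H)_{ba}.
\]
The integrand is at most $C/d(0,\vec k)$, so we may let $\beta\to\infty$. For $E_a<0<E_b$, put $E=E_b-E_a$ and $Q^{ab}_{ij}=(\partial_iP)_{ab}(\partial_jP)_{ba}$. Since $(\partial_i\hat H)_{ab}=-E(\partial_iP)_{ab}$, for $p<0$ we obtain
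\[
\sigma_{ij}(p)=\int_{\mathbb B}\frac{d\vec k}{(2\pi)^2}\sum_{E_a<0<E_b}\Big[\Theta_p(E)\operatorname{Re}Q^{ab}_{ij}+\frac{2E^2}{E^2+p^2}\operatorname{Im}Q^{ab}_{ij}\Big],\qquad \Theta_p(E)=\frac{2|p|E}{E^2+p^2}.
\]
This already settles the gapped case.

Near a Fermi point, $E\ge cr$ and
\[
\operatorname{Im}Q_{12}^{ab}=r^{-1}\operatorname{Im}\big[(\partial_rP)_{ab}(\partial_\varphi P)_{ba}\big]=O(r^{-1}).
\]
So the second term gives $\cB(H)\varepsilon+O(p)$.

The first term has integrand $\frac12\Tr[\partial_iP\,\Theta_p(\mathcal E)\partial_jP]$, where $\mathcal EX=|\hat H|X+X|\hat H|$. Away from the Fermi points it is $O(p)$. Near one of them, replace $\partial_iP$ with $\partial_iP_{h_\om}$, and the first block of $\hat H$ with $h_\om$. These replacements are of size $O(1)$ and $O(r^2)$ respectively. On $E\ge cr$, the function $\Theta_p$ is at most $C|p|/(r+|p|)$, and its Lipschitz constant is at most $C|p|/(r^2+p^2)$. The total error is therefore $O(|p\log|p||)$. Extending the radial integral to infinity costs $O(p)$. Finally, $\int_0^\infty\Theta_p(rE)\,dr/r=\pi$ for every $E>0$. This gives $\cG(h_\om)$.

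(b) Replace each Fermi point of $\mathbb B$ by the circle $r=0$. Up to sign, $\mathsf F=-i\Tr P\,dP\wedge dP$ is the curvature of the line bundle $\det\Ran P$ on the resulting surface, and $\int\mathsf F=4\pi^2\cB$. So $e^{4\pi^2i\cB}$ is a product of holonomies around these circles. It suffices to show that the holonomy at $\vec k_\om$ is $(-1)^{n_\om/2}$.

Parallel transport solves $W'=[P_\om',P_\om]W$ with $W(0)=1$. The generator is traceless, so $\det W=1$. Since $P_\om(\varphi+\pi)=1-P_\om(\varphi)$, the generator is $\pi$-periodic, and $W(2\pi)=W(\pi)^2$. Moreover $W(\pi)$ exchanges the range and the kernel of $P_\om(0)$. Thus
\[
W(\pi)=\begin{pmatrix}0&W_2\\W_1&0\end{pmatrix},\qquad 1=\det W(\pi)=(-1)^{n_\om/2}\det W_1\det W_2 .
\]
The holonomy is $\det(W_2W_1)=(-1)^{n_\om/2}$, as required.

(c) The gap follows from \eqref{cone}. In $\mathbb B\times[-m,m]$, replace each point $(\vec k^0_\om,0)$ by a sphere. The form $\mathsf F$ is smooth and closed on the resulting manifold. By Stokes' theorem, $4\pi^2(\cB(H^{mw})-\cB(H^0))$ is the total flux through the upper hemispheres. Likewise, $4\pi^2(\cB(H^0)-\cB(H^{-mw}))$ is the total flux through the lower ones. On each sphere, the antipodal map sends the projector of the linearized Hamiltonian to its complement, and so it changes the sign of $\mathsf F$. It also reverses the orientation. The two fluxes are therefore equal.
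\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
The integrand in $\cG$ is homogeneous of degree $-2$. Hence, for any invertible real matrix $A$,
\begin{equation}\label{GL}
\cG(h\circ A)=\frac{A^T\cG(h)A}{|\det A|}.
\end{equation}
For the Dirac pencil $h_D(\vec q)=\big(\begin{smallmatrix}0&q_1-iq_2\\q_1+iq_2&0\end{smallmatrix}\big)$, we have $\Tr(\partial_\varphi P_{h_D})^2=\frac12$. So $\cG(h_D)$ is $\frac1{16}$ times the identity. If $n_\om=2$, then $P_{h_\om}$ depends only on the traceless part of $h_\om$, which is unitarily equivalent to $h_D\circ A_\om$. Corollary \ref{c1} follows from \eqref{GL}, Remark \ref{rk} and Theorem \ref{main}.

Now let $h$ be any pencil of size $n$, and put $\mathsf s(\varphi)=\operatorname{sgn}h(\cos\varphi,\sin\varphi)=1-2P_h$. Since $\mathsf s(\varphi+\pi)=-\mathsf s(\varphi)$, this function has mean zero. Wirtinger's inequality gives
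\[
\Tr\cG(h)=\frac1{32\pi}\int_0^{2\pi}\Tr(\mathsf s')^2\,d\varphi\ \ge\ \frac1{32\pi}\int_0^{2\pi}\Tr\mathsf s^2\,d\varphi=\frac n{16}.
\]
Equality holds exactly when $\mathsf s=\gamma_1\cos\varphi+\gamma_2\sin\varphi$, and then $\mathsf s^2=1$ gives the Clifford relations.

By \eqref{GL}, $\Tr(A^T\sigma^SA)\ge\frac1{16}\sum_\om n_\om$ whenever $\det A=1$. The infimum of the left side is $2\sqrt{\det\sigma^S}$, which proves \eqref{lower}. In particular $\sigma^S$ is positive definite, so the infimum is attained. This gives the equality case.
\end{proof}

\section{Technical results}\label{aB}

\subsection{The covariances}\label{aB1}

\begin{proof}[Proof of Lemma \ref{resolv}]
First let $\cA=0$ and $m=0$. For real $k$, the matrix $\hat T(k)$ is Hermitian, with eigenvalues $\pm(k_0^2+E_a^2)^{1/2}$. By \eqref{cone}, $\|\hat R_\nu\|\le C(\la+d)^{-1}$. The Neumann series extends this bound to $|\operatorname{Im}k|\le c\la$. In that strip, $\|\partial^\alpha\hat R_\nu\|\le C_\alpha(\la+d)^{-1-|\alpha|}$ for bounded $d$.

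Subtract the resolvent obtained by replacing $H_*$ with the identity. Its kernel is on-site and at most $Ce^{-|t|}$. The difference has symbol $O(k_0^{-2})$ at large $k_0$, together with all its derivatives. Shift the contour, and use a smooth dyadic partition in $\la+d$. After integration by parts, the piece $\la+d\sim\ell$ contributes at most $C\ell^2(1+\ell|\x|)^{-3}e^{-c\la|\x|}$. The outer piece obeys the same bound with $\ell=1$. Summing,
\[
\|R_\nu(\x)\|\le C(1+|\x|)^{-2}e^{-c\la|\x|}.
\]
For small $\kappa$ this gives, with constants independent of $\kappa$,
\begin{equation}\label{Lq}
\|R_\nu\|_\la\le C\la^{-1},\qquad\|R_\nu\|_{\la,4/3}\le C\la^{-1/4},\qquad\|R_\nu\|_{\la,\infty}\le C .
\end{equation}

Restoring $\cA$ and $m$ changes $T$ by an operator of norm at most $C\kappa\la$. For small $\kappa$ the Neumann series converges. It preserves \eqref{Lq} and the bound on the symbol. With the resolvent identity it also gives
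\begin{equation}\label{fact}
R_\nu=Y_1\mathring R_\la=\mathring R_\la Y_2,\qquad\|Y_1\|_\la,\|Y_2\|_\la\le C .
\end{equation}
The two inequalities for $|\Sigma|_\la$ follow.

By \eqref{Lq} and Young's inequality, a product of four resolvents has $\|\cdot\|_{\la,\infty}\le C\la^{-1}$. For ordinary steps with $\la\le1$, properties (S1)--(S3) now follow from \eqref{slices} and \eqref{fact}. For $\la=2$, they follow from \eqref{Lq} and the expansion of $\hat F_1$ at large $k_0$.

For a last step, put $R^\natural=(T+i\la\chi)^{-1}$, first at $\cA=0$. Its symbol is at most $C(\la+d)^{-1}$ for real $k$. In the massive case this is \eqref{cone}. In the thermal case it holds because $\chi\ge\cos^2\frac12$ for $|k_0|\le1/\beta$. The bound extends to a strip of width $c'\la$, where $c'$ may depend on $\kappa$. Iterate three times the identity
\[
R^\natural=R_\la+i\la R_\la(1-\chi)R^\natural .
\]
The remainder has symbol $O(\la^3(\la+d)^{-4})$, and hence kernel $O(\la^2e^{-c'\la|\x|})$. Thus $\|R^\natural\|_\la\le C/\la$ once $\kappa$ is replaced by a smaller constant. The Neumann series restores $\cA$, and \eqref{fact} holds for $R^\natural$ too. Properties (S1)--(S3) follow as before.
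\end{proof}

\subsection{The single step}\label{aB2}

We say that a covariance $G$ has \emph{determinant bound} $\gamma$ if
\[
\big|\det[\langle\mathsf n_a,\mathsf n_b'\rangle\,G(\x_a,\x'_b)]_{a,b\le n}\big|\le\gamma^{2n}
\]
for all $n$, all points and all unit vectors $\mathsf n_a,\mathsf n'_b$. We use four known facts.
\begin{enumerate}
\item The Gram--Hadamard inequality gives $\gamma^2\le(\beta L^2)^{-1}\sum_k\|\hat G(k)\|$.
\item The antiperiodic covariance $(\partial_t+1)^{-1}$ has a determinant bound independent of $\beta$ and $L$ \cite{PS}.
\item Determinant bounds add when covariances are added, by the Laplace expansion.
\item (Tree formula \cite{Le,GM,SW}.) The cumulant of $n$ monomials is a signed sum over the sets of $n-1$ contractions that join them into a tree. Each term is the product of these contractions, times an average of determinants of the above form in the remaining fields. The average is over a probability measure.
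\end{enumerate}

On the torus, give a functional the norm $\sum_nz^n|F_n|$, where $|F_n|$ is the total variation of its kernel. We call $z$ the radius. This is a Banach algebra norm, and $\E_G$ is bounded from radius $z+\gamma$ to radius $z$.

Identity \eqref{gauss} holds as a power series in $Q$ by Wick's rule. It extends by analyticity along $zQ$, $|z|\le1$, provided $gQ$ and $Qg$ have small norm and the radius of $F$ exceeds the determinant bounds. Likewise the cumulant series represents $\log\E_Ge^{-\cW}$, by analyticity along $z\cW$. The estimates below verify these conditions: the determinant bounds are $O(\la)$ independently of $K$, and the radii are at least $K\la/2$.

\begin{proof}[Proof of Proposition \ref{one}]
\emph{The covariance $G$.} For small $\varrho$, property (S2) makes the inverses in $G$, $S$ and $Q$ convergent Neumann series. By (S1),
\[
\|G\|_\la+\|S\|_\la\le C\la^{-1},\qquad\|G\|_{\la,\infty}\le C\la^2 .
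\]
The symbol $\hat G_0$ also satisfies (S3). So facts 1--3 show that $G_0$, summed over periodic images, has determinant bound $C\la$.

Apply the tree formula on the torus, and unfold each tree line to $\R\times\Lambda$. This defines kernels on $\R\times\Lambda$, in which tree lines carry $G$ and only the determinant carries the sum over images. We estimate them in the norm $\|\cdot\|_{3\la/4}$. The spare exponential decay makes the sums over images converge, since $\la\min(\beta,L)\ge1$.

At most two entries of a determinant contain $\cA$. Expand along those entries and bound them by $\|G\|_{\la,\infty}$. For a determinant of order $n$ this costs a factor $O(n^4)$. So the determinants, with their weighted integrals over source times, are at most $\gamma^{2n}$. Here $\gamma=C_3\la$, and $C_3$ does not depend on $K$.

\emph{The cumulant series.} Put $\mathcal N(z)=\sum_nz^n\|\cW_n\|_\la$, so that $\mathcal N(K\la)=\la^3[\cW]_\la$. Take $z=K\la-2\gamma$, and measure the output at radius $z$.

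At a vertex of tree degree $d_i$, we choose $d_i$ ordered legs for the tree lines. Each other leg is either external or in the determinant. The vertex therefore contributes
\[
\mathcal N^{(d_i)}(z+\gamma)\le d_i!\,\gamma^{-d_i}\mathcal N(K\la).
\]
For $n\ge2$ there are $(n-2)!/\prod_i(d_i-1)!$ trees with given degrees. The sum of $\prod_id_i$ over all degree sequences is $\binom{3n-3}{n-2}\le8^{n-1}$. Since the diameter is subadditive, the term of order $n\ge1$ has norm at most
\[
\big(8\|G\|_\la\gamma^{-2}\big)^{n-1}\mathcal N(K\la)^n\le\la^3[\cW]_\la\,\big(C[\cW]_\la\big)^{n-1}.
\]
The same bound holds for the marked density $e$. Summing over $n$,
\[
\|e\|_{3\la/4}+z^2\|q\|_{3\la/4}+\sum_{n\ge4}z^n\|\widetilde\cW_n\|_{3\la/4}\le(1+C\varrho)\,\la^3[\cW]_\la .
\]
This gives the bounds on $e$ and $s$, and shows that $Sq$ and $qS$ have norm at most $C\varrho$.

The substitution in \eqref{step} multiplies the radius by at most $1+C\varrho$. Since every term of $\widetilde\cW$ has at least four legs,
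\[
[\cW']_{\la/2}\le8\left(\frac{K(1+C\varrho)}{2(K-2C_3)}\right)^4(1+C\varrho)\,[\cW]_\la\le2^{-\theta}[\cW]_\la ,
\]
if $K$ is large and then $\varrho$ is small.

The density $f$ is the diagonal of $g\Sigma Y$, summed over images, with $\|Y\|_\la\le C$. So (S2) gives its bound. All the series converge uniformly, and this gives the analyticity.

\emph{Dependence on the volume.} Put $L'=\min(\beta,L)$, and fix a small $c_0>0$ depending on the lattice. Consider first the configurations of diameter at least $c_0L'$. Passing from $\|\cdot\|_{3\la/4}$ to $\|\cdot\|_{\la/2}$ gains a factor $e^{-c\la L'}$ on them.

On the other configurations, dropping the images changes each entry of the determinant by at most $C\la^2e^{-c\la L'}$. Interpolate linearly between the two matrices and expand in cofactors. A determinant of order $n$ then changes by at most $n^2e^{-c\la L'}(C\la)^{2n}$, which is absorbed by enlarging $C_3$ at the outset. The maps in \eqref{step} are Lipschitz, and the image terms in $f$ are exponentially small. This proves the comparison with infinite volume. Dropping only the spatial images proves convergence as $L\to\infty$ at fixed $\beta$.
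\end{proof}

\end{document}
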